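\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage{ytableau}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{BOconj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rows}{rows}

\title[The staircase criterion]{The Staircase Criterion for Schur-Positivity in a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu^c$ be the complement of a partition $\mu$ in a square. Ballantine and Orellana conjectured a description of the pairs $\nu\subset\mu$, differing by one box, for which $s_{\mu'}s_{\mu^c}-s_{\nu'}s_{\nu^c}$ is Schur-positive. We determine these pairs, in every square and every rectangle: the difference is Schur-positive exactly when $\mu$ contains the whole antidiagonal through the added box. The conjectured condition is therefore sufficient but not necessary. The first exception has $|\mu|=28$, and almost all positive pairs in a large square are exceptions. Our criterion is a special case of one for moving a box, or a whole Young diagram, between two arbitrary partitions. We also prove the lex-minimality conjecture of Ballantine and Orellana.
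\end{abstract}

\maketitle

\section*{Introduction}

A symmetric function is \emph{Schur-positive} if its expansion in the Schur functions $s_\lambda$ has no negative coefficient. For a difference of products
\begin{equation}\label{general}
s_\gamma s_\delta-s_\alpha s_\beta ,
\end{equation}
this property says that one tensor product of irreducible representations of $GL_n$ embeds in another, for every $n$. Several general sufficient conditions are known. Among them are the cell transfer theorem of Lam, Postnikov and Pylyavskyy \cite{LPP} and a recent theorem of Speyer \cite{Sp}, which applies when $\alpha+\beta=\gamma+\delta$. Necessary conditions were found by McNamara \cite{McN}. There are few families in which a condition is known to be both necessary and sufficient.

Ballantine and Orellana \cite{BO} proposed such a condition for a family that comes from the Kronecker product of a hook and a square. Write $\mu'$ for the conjugate of $\mu$ and $\mu^c$ for its complement in the square $(m^m)$. If $\mu$ is obtained from $\nu$ by adding one box, they say that $\mu$ \emph{covers} $\nu$ when
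\begin{equation}\label{square}
s_{\mu'}s_{\mu^c}-s_{\nu'}s_{\nu^c}
\end{equation}
is Schur-positive.

\begin{BOconj}[Ballantine--Orellana]
Let $\mu/\nu$ be one box and let $m\ge\mu_1+\ell(\mu)$. Then $\mu$ covers $\nu$ if and only if, possibly after conjugating both partitions, there are an integer $s\ge0$ and partitions $\varphi,\psi$ with the following properties, where $i=\varphi_1$.
\begin{enumerate}
\item[\upshape(C1)] $\nu=\varphi+(s^s)+\psi$, the partition $\varphi$ contains $(i^{s+1},i,i-1,\ldots,1)$, and $\psi$ is empty exactly when $s=0$.
\item[\upshape(C2)] $\mu=\varphi+(s^s,1)+\psi$.
\end{enumerate}
\end{BOconj}

The three diagrams in (C1) are placed side by side, so $\ell(\psi)\le s$. A partition as in (C1) is of \emph{type 1} if $s=0$ and of \emph{type 2} otherwise. The conjecture is proved in \cite{BO} for partitions of type 1 that have width at most four or contain $(\nu_1^{\nu_1-1})$, and for partitions of type 2 with $i\le1$. That paper also gives several families for which \eqref{square} is not Schur-positive. We know of no later progress on the conjecture.

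We solve the problem completely, with no assumption on the size of the square. Let $\rho_k=(k,k-1,\ldots,1)$ be the staircase partition.

\begin{thmA}
Let $\mu$ be obtained from $\nu$ by adding the box in row $r$ and column $c$, and take complements in any rectangle containing $\mu$. Then $s_{\mu'}s_{\mu^c}-s_{\nu'}s_{\nu^c}$ is Schur-positive if and only if $\rho_{r+c-1}\subseteq\mu$.
\end{thmA}

In other words, the new box must enlarge the largest staircase contained in the partition, which is called its Durfee triangle in \cite{SS}. Theorem A proves the \emph{if} part of the conjecture in full. It also shows that the \emph{only if} part is false. The smallest counterexample is
\[
\nu=(7,6,5,3,3,2,1),\qquad \mu=(7,6,5,4,3,2,1).
\]
Such pairs are the typical ones. We show that exactly half of the partitions in $(m^m)$ have a cover, and that the conjecture accounts for a proportion $O((\log m)^2/m)$ of this half.

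The second product in \eqref{square} is turned into the first by moving a box from $\nu^c$ to $\nu'$. We can decide the effect of such a move for any two partitions, and the box may be replaced by a larger shape.

\begin{thmB}
Let $\alpha\subsetneq\alpha^+$ and $\beta^-\subsetneq\beta$ be partitions such that $\beta/\beta^-$ is the translate of $\alpha^+/\alpha$ by $g$ rows down and $h$ columns to the right, where $g,h\in\Z$. Suppose that this shape is a translate of a Young diagram, or of a Young diagram rotated by $180^\circ$. The following are equivalent.
\begin{enumerate}
\item[\upshape(a)] $s_{\alpha^+}s_{\beta^-}-s_\alpha s_\beta$ is Schur-positive.
\item[\upshape(b)] Every Schur function that occurs in $s_\alpha s_\beta$ occurs in $s_{\alpha^+}s_{\beta^-}$.
\item[\upshape(c)] $g\ge0$, $h\ge0$, and $\beta_{j+g}\le\alpha^+_j+h$ for all $j\ge1$.
\end{enumerate}
\end{thmB}

When a single box is moved, the hypotheses of Theorem B hold automatically. The sufficiency of (c) comes from the theorem of Lam, Postnikov and Pylyavskyy, applied after a translation of one diagram. Translations are used in a similar way in \cite[Section 4]{LPP}. Thus Theorem B is a converse to their theorem for these moves. The conditions of \cite{McN} cannot give this converse, since every difference \eqref{square} satisfies them \cite[Section 6]{BO}. We use instead a formula for the largest part of a rectangle that a constituent of $s_\alpha s_\beta$ can fill.

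Section \ref{sec:prelim} fixes notation and states the results we quote. In section \ref{sec:transfer} we prove Theorem B, and its one-box analogue in finitely many variables. In section \ref{sec:stair} we prove Theorem A, in a form that allows $\mu/\nu$ to be any rectangle. In section \ref{sec:types} we compare the criterion with (C1) and (C2), count covers, and prove a second conjecture of \cite{BO}, the lex-minimality conjecture. Section \ref{sec:final} contains remarks on arbitrary pairs $\nu\subset\mu$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and complements}

Our general reference is \cite[Chapter I]{Mac}. A partition $\lambda$ is identified with the set of boxes $\{(i,j)\in\Z_{>0}^2: j\le\lambda_i\}$, where $i$ is the row and $j$ is the column. The symbols $\cup$, $\cap$ and $\setminus$ always refer to these sets. A skew shape $\lambda/\kappa$ is the set $\lambda\setminus\kappa$, in its actual position.

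We order $\Z^2$ coordinatewise. A skew shape is a translate of a nonempty Young diagram exactly when it has a least box. It is a translate of a rotated one exactly when it has a greatest box. The \emph{exterior} of $\lambda$ is
\[
E(\lambda)=\Z_{>0}^2\setminus\lambda .
\]
It is an upper set of $\Z^2$: if $u\in E(\lambda)$ and $u\le z$, then $z\in E(\lambda)$.

Let $R=(q^p)$ be the rectangle with $p$ rows and $q$ columns. The \emph{complement} of $\mu\subseteq R$ is
\[
\mu^c=\{u\in R:(p+1,q+1)-u\notin\mu\},
\]
so that $\mu^c_j=q-\mu_{p+1-j}$ for $1\le j\le p$.

\subsection{Schur functions}

We write $f_1\ge_s f_2$ if $f_1-f_2$ is Schur-positive. The \emph{support} $\supp(f)$ is the set of partitions $\lambda$ with $\langle f,s_\lambda\rangle\ne0$. The Littlewood--Richardson coefficients are
\[
c^\lambda_{\alpha\beta}=\langle s_\alpha s_\beta,s_\lambda\rangle=\langle s_{\lambda/\alpha},s_\beta\rangle .
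\]
Let $s_\xi^\perp$ be the adjoint of multiplication by $s_\xi$. Then $s_\xi^\perp s_\lambda=s_{\lambda/\xi}$ is Schur-positive, and it is nonzero exactly when $\xi\subseteq\lambda$.

By Pieri's rule, the support of $s_1^ts_\lambda$ consists of all partitions obtained by adding $t$ boxes to $\lambda$. Hence, for $t\ge0$,
\begin{equation}\label{pieri}
s_\xi^\perp(s_1^ts_\lambda)\ne0\quad\Longleftrightarrow\quad|\xi\setminus\lambda|\le t .
\end{equation}
Skewing acts on products by $s_\lambda^\perp(f_1f_2)=\sum_{\xi,\zeta}c^\lambda_{\xi\zeta}\,(s_\xi^\perp f_1)(s_\zeta^\perp f_2)$; see \cite[I.5]{Mac}. For a rectangle $R$ and $\zeta\subseteq R$ we have $s_{R/\zeta}=s_{\zeta^c}$, and therefore
\begin{equation}\label{leibniz}
s_R^\perp(f_1f_2)=\sum_{\zeta\subseteq R}(s_{\zeta^c}^\perp f_1)(s_\zeta^\perp f_2).
\end{equation}

\subsection{Two theorems on products}

The following cell transfer theorem was conjectured by Lam and Pylyavskyy \cite{LP}.

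\begin{theorem}[{\cite[Theorem 5]{LPP}}]\label{LPP}
For any skew shapes $\lambda/\kappa$ and $\pi/\tau$,
\[
s_{(\lambda\cup\pi)/(\kappa\cup\tau)}\;s_{(\lambda\cap\pi)/(\kappa\cap\tau)}\ \ge_s\ s_{\lambda/\kappa}\,s_{\pi/\tau}.
\]
\end{theorem}

The next result is the $GL_n$ case of the Parthasarathy--Ranga Rao--Varadarajan conjecture, proved by Kumar and by Mathieu. We need it only for Theorem \ref{finite}.

\begin{theorem}[\cite{Ku,Mat}]\label{PRV}
Let $\alpha,\beta$ have at most $n$ parts and let $\pi$ be a permutation of $\{1,\ldots,n\}$. The decreasing rearrangement of $(\alpha_j+\beta_{\pi(j)})_{1\le j\le n}$ belongs to $\supp(s_\alpha s_\beta)$.
\end{theorem}

\section{Schur-positivity for a transfer of boxes}\label{sec:transfer}

Throughout this section $\alpha\subsetneq\alpha^+$ and $\beta^-\subsetneq\beta$ are partitions, and the skew shapes
\[
A=\alpha^+/\alpha,\qquad B=\beta/\beta^-
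\]
have the same number of boxes.

\subsection{A sufficient condition}

In this direction no assumption on the shape of $A$ is needed.

\begin{proposition}\label{suff}
Suppose that $B=A+(g,h)$ with $g,h\ge0$, and that $\beta_{j+g}\le\alpha^+_j+h$ for all $j\ge1$. Then $s_{\alpha^+}s_{\beta^-}\ge_s s_\alpha s_\beta$.
\end{proposition}

\begin{proof}
Choose $M\ge\max\{\beta_1,\ \alpha^+_1+h,\ \ell(\beta),\ \ell(\alpha^+)\}$. For $\xi\subseteq\alpha^+$ define the partition
\[
T(\xi)=(M^g,\ \xi_1+h,\ \ldots,\ \xi_M+h),
\]
and put $\kappa=T(\emptyset)$. Then $T(\xi)/\kappa$ is the translate of $\xi$ by $(g,h)$, so $s_{T(\xi)/\kappa}=s_\xi$.

The partition $T(\alpha^+)$ is the disjoint union of $T(\alpha)$ and $B$. The inequalities in the hypothesis say that $\beta\subseteq T(\alpha^+)$. Since $B\subseteq\beta$, we obtain
\[
T(\alpha)\cup\beta=T(\alpha^+),\qquad T(\alpha)\cap\beta=\beta\setminus B=\beta^- .
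\]
Now apply Theorem \ref{LPP} to $T(\alpha)/\kappa$ and $\beta/\emptyset$.
\end{proof}

\subsection{A necessary condition}

\begin{defi}
For partitions $\alpha,\beta$ and $w\in\Z^2$, let
\[
N_{\alpha,\beta}(w)=\#\{(x,y)\in E(\alpha)\times E(\beta):x+y=w\}.
\]
\end{defi}

This number is zero unless $w=(p+1,q+1)$ with $p,q\ge1$. In that case $x$ must lie in $R=(q^p)$, and we have
\begin{equation}\label{Nformula}
N_{\alpha,\beta}(p+1,q+1)=\bigl|(\beta\cap R)^c\setminus\alpha\bigr|=\sum_{j=1}^p\max\{0,\ q-\alpha_j-\beta_{p+1-j}\}.
\end{equation}

The next proposition shows that these numbers depend only on the support of $s_\alpha s_\beta$. It is closely related to the description by Parthasarathy, Ranga Rao and Varadarajan \cite{PRV} of the smallest component of a tensor product. We give a direct proof.

\begin{proposition}\label{rect}
For all partitions $\alpha,\beta$ and every rectangle $R=(q^p)$,
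\[
\min_{\lambda\in\supp(s_\alpha s_\beta)}|R\setminus\lambda|=N_{\alpha,\beta}(p+1,q+1).
\]
\end{proposition}

\begin{proof}
For $t\ge0$ let $f_t=s_R^\perp(s_1^ts_\alpha s_\beta)$. We expand $f_t$ in two ways. In both expansions every term is Schur-positive, so there is no cancellation.

First, $f_t=\sum_\lambda c^\lambda_{\alpha\beta}\,s_R^\perp(s_1^ts_\lambda)$. By \eqref{pieri}, $f_t\ne0$ if and only if the minimum in the statement is at most $t$.

Second, \eqref{leibniz} gives
\[
f_t=\sum_{\zeta\subseteq\beta\cap R}s_{\zeta^c}^\perp(s_1^ts_\alpha)\;s_{\beta/\zeta}.
\]
By \eqref{pieri}, $f_t\ne0$ if and only if $|\zeta^c\setminus\alpha|\le t$ for some $\zeta\subseteq\beta\cap R$. The number $|\zeta^c\setminus\alpha|$ is smallest for $\zeta=\beta\cap R$, where it equals $N_{\alpha,\beta}(p+1,q+1)$ by \eqref{Nformula}.

Thus both sides of the identity equal the least $t$ with $f_t\ne0$.
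\end{proof}

\begin{corollary}\label{nec}
If $\supp(s_\alpha s_\beta)\subseteq\supp(s_{\alpha^+}s_{\beta^-})$, then for every $w\in\Z^2$,
\begin{equation}\label{key}
\#\{y\in B:w-y\in E(\alpha^+)\}\ \le\ \#\{x\in A:w-x\in E(\beta)\}.
\end{equation}
\end{corollary}

\begin{proof}
Proposition \ref{rect} gives $N_{\alpha^+,\beta^-}(w)\le N_{\alpha,\beta}(w)$ for all $w$. Subtract $N_{\alpha^+,\beta}(w)$ from both sides, and use the disjoint unions $E(\beta^-)=E(\beta)\sqcup B$ and $E(\alpha)=E(\alpha^+)\sqcup A$.
\end{proof}

\begin{corollary}\label{rotation}
Suppose that $\supp(s_\alpha s_\beta)\subseteq\supp(s_{\alpha^+}s_{\beta^-})$, that $A$ has a least box $a$, and that $B$ has a greatest box $b$. Then $A=\{a+b-y:y\in B\}$.
\end{corollary}

\begin{proof}
Take $w=a+b$ in \eqref{key}. For $x\in A$ we have $w-x\le b$ and $b\in\beta$, so $w-x\notin E(\beta)$. Hence both sides of \eqref{key} are zero. For $y\in B$ we have $w-y\ge a$, so $w-y\in E(\alpha)$. It follows that $w-y\in E(\alpha)\setminus E(\alpha^+)=A$. Since $|A|=|B|$, this proves the claim.
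\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem B]
Proposition \ref{suff} shows that (c) implies (a), and (a) clearly implies (b). Assume (b), and put $v=(g,h)$. We claim that
\begin{equation}\label{ext}
E(\alpha^+)+v\subseteq E(\beta).
\end{equation}

Suppose instead that $u\in E(\alpha^+)$ and $u+v\notin E(\beta)$. By hypothesis $A$ has a box $a$ that is least or greatest. With $w=u+v+a$ and $B=A+v$, inequality \eqref{key} becomes
\begin{equation}\label{key2}
\#\{x\in A:u+(a-x)\in E(\alpha^+)\}\ \le\ \#\{x\in A:u+v+(a-x)\in E(\beta)\}.
\end{equation}
The box $x=a$ is counted on the left but not on the right. If $a$ is least, then $u+v+(a-x)\le u+v$ for all $x\in A$, so no box is counted on the right. If $a$ is greatest, then $u+(a-x)\ge u$ for all $x\in A$, so every box is counted on the left. In both cases \eqref{key2} fails. This proves \eqref{ext}.

The set $E(\alpha^+)$ meets the first row and the first column, so \eqref{ext} forces $g,h\ge0$. Applying \eqref{ext} to the point $(j,\alpha^+_j+1)$ gives $\beta_{j+g}\le\alpha^+_j+h$. Thus (c) holds.
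\end{proof}

The assumption on the shape of $A$ cannot be weakened to connectedness.

\begin{example}\label{ex:S}
Proposition \ref{suff}, used first with $(g,h)=(2,0)$ and then with $(g,h)=(0,2)$, gives
\[
s_{(4,4,1)}\,s_{(6,6,4,4,3)}\ \le_s\ s_{(4,4,3)}\,s_{(6,6,4,4,1)}\ \le_s\ s_{(4,4,3,2)}\,s_{(6,6,4,2,1)}.
\]
For the two outer products, $A=\{(3,2),(3,3),(4,1),(4,2)\}$ and $B=A+(1,1)$. So (a) holds, while (c) fails because $\beta_2=6>\alpha^+_1+1$.
\end{example}

\subsection{Finitely many variables}

The same method decides when moving a box gives an embedding of tensor products for a fixed group $GL_n$. This result is not used later.

\begin{theorem}\label{finite}
Suppose that $\alpha^+$ and $\beta$ have at most $n$ parts, that $A$ is one box in row $i$, and that $B$ is one box in row $r$. Put $g=r-i$. The polynomial $(s_{\alpha^+}s_{\beta^-}-s_\alpha s_\beta)(x_1,\ldots,x_n)$ is Schur-positive if and only if $g\ge0$ and
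\begin{equation}\label{finitecond}
\beta_{t+g}-\alpha_t<\beta_r-\alpha_i\qquad\text{for all } t\ne i \text{ with } 1\le t\le n-g .
\end{equation}
\end{theorem}

\begin{proof}
Assume $g\ge0$ and \eqref{finitecond}. Adding a column of length $n$ to both $\beta$ and $\beta^-$ multiplies the polynomial by $x_1\cdots x_n$. This affects neither its Schur-positivity nor \eqref{finitecond}. So we may assume that $h=\beta_r-\alpha_i-1\ge0$. The inequality $\beta_{t+g}\le\alpha^+_t+h$ is an equality for $t=i$, is trivial for $t>n-g$, and is \eqref{finitecond} for the remaining $t$. Hence Proposition \ref{suff} applies.

Conversely, assume that the polynomial is Schur-positive. The partition $\alpha+\beta$ occurs in $s_\alpha s_\beta$, and every partition occurring in $s_{\alpha^+}s_{\beta^-}$ is dominated by $\alpha^++\beta^-$. Therefore $i\le r$. Suppose that \eqref{finitecond} fails for some $t$, and put $p=t+r-1$.

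We may assume that $p\le n$. Indeed, take complements in $(M^n)$ with $M$ large. Since
\[
s_{\lambda^c}(x_1,\ldots,x_n)=(x_1\cdots x_n)^Ms_\lambda(x_1^{-1},\ldots,x_n^{-1}),
\]
Schur-positivity is preserved when $(\alpha,\alpha^+,\beta,\beta^-)$ is replaced by $(\beta^c,(\beta^-)^c,\alpha^c,(\alpha^+)^c)$. This replaces $(i,r)$ by $(n+1-r,n+1-i)$, and \eqref{finitecond} now fails at $n+1-t-g$. So $p$ is replaced by $2n-p$.

Put $q=\alpha_t+\beta_r\ge1$, $R=(q^p)$ and $w=(p+1,q+1)$. When $(\alpha,\beta)$ is replaced by $(\alpha^+,\beta^-)$ in the sum \eqref{Nformula}, only the terms $j=t$ and $j=i$ can change. The first goes from $0$ to $1$. The second remains $0$, because $\alpha_i+\beta_{t+g}\ge q$. Thus $N_{\alpha^+,\beta^-}(w)=N_{\alpha,\beta}(w)+1$.

Let $\lambda\in\supp(s_\alpha s_\beta)$ be given by Theorem \ref{PRV} for the permutation that reverses $1,\ldots,p$ and fixes $p+1,\ldots,n$. It has at most $n$ parts, and its first $p$ parts are the numbers $\alpha_j+\beta_{p+1-j}$ in some order. Hence $|R\setminus\lambda|=N_{\alpha,\beta}(w)<N_{\alpha^+,\beta^-}(w)$. By Proposition \ref{rect}, $\lambda\notin\supp(s_{\alpha^+}s_{\beta^-})$, which is a contradiction.
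\end{proof}

\section{The staircase criterion}\label{sec:stair}

We return to the products $s_{\mu'}s_{\mu^c}$. Theorem A is the case $d=e=1$ of the following result.

\begin{theorem}\label{main}
Let $\nu\subsetneq\mu\subseteq(q^p)$, and take complements in $(q^p)$. Suppose that $\mu/\nu$ is a rectangle with $d$ rows, $e$ columns and least box $(r,c)$. Put $k=r+c+d-2$. The following are equivalent.
\begin{enumerate}
\item[\upshape(a)] $s_{\mu'}s_{\mu^c}-s_{\nu'}s_{\nu^c}$ is Schur-positive.
\item[\upshape(b)] $\supp(s_{\nu'}s_{\nu^c})\subseteq\supp(s_{\mu'}s_{\mu^c})$.
\item[\upshape(c)] $d=e$ and $\rho_k\subseteq\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\alpha=\nu'$, $\alpha^+=\mu'$, $\beta=\nu^c$ and $\beta^-=\mu^c$. Then $A$ is an $e\times d$ rectangle with least box $(c,r)$, and $B$ is a $d\times e$ rectangle with least box $(p+2-r-d,\ q+2-c-e)$. By Corollary \ref{rotation}, (b) implies $d=e$, and hence so does (a). We may therefore assume $d=e$.

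Now $B=A+(p-k,q-k)$. We have $\beta_{j+p-k}=q-\nu_{k+1-j}$ for $1\le j\le k\le p$, and $\beta_{j+p-k}=0$ for $j>k$. So, by Theorem B, each of (a) and (b) is equivalent to
\begin{equation}\label{sumcond}
k\le\min\{p,q\}\qquad\text{and}\qquad \mu'_j+\nu_{k+1-j}\ge k\quad\text{for }1\le j\le k.
\end{equation}
It remains to show that \eqref{sumcond} holds exactly when $\rho_k\subseteq\mu$. The latter means that $\mu$ contains the boxes $z_j=(k+1-j,j)$ for $1\le j\le k$.

If $z_j\notin\mu$ for some $j$, then $\mu'_j\le k-j$ and $\nu_{k+1-j}\le j-1$, so \eqref{sumcond} fails.

Suppose that $\rho_k\subseteq\mu$. Then $k\le\min\{p,q\}$. If $z_j\in\nu$, then $\mu'_j\ge k+1-j$ and $\nu_{k+1-j}\ge j$, so their sum exceeds $k$. Otherwise $z_j$ lies in the square $\mu/\nu$. Then $\mu'_j=r+d-1$ and $\nu_{k+1-j}=c-1$, so their sum is $k$. Thus \eqref{sumcond} holds.
\end{proof}

In particular, whether $\mu$ covers $\nu$ does not depend on the rectangle in which complements are taken, as long as it contains $\mu$. From now on we speak of covers without naming the rectangle. Parts (b) and (c) of the next corollary were obtained in \cite[Section 2]{BO} under the assumption that the conjecture holds.

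\begin{corollary}\label{unique}\leavevmode
\begin{enumerate}
\item[\upshape(a)] The partition $\nu\cup\{(r,c)\}$ covers $\nu$ if and only if $(r,c)$ is the only point of $E(\nu)$ at which the sum of the coordinates is minimal.
\item[\upshape(b)] Every partition has at most one cover.
\item[\upshape(c)] If $\mu$ covers $\nu$, then $\mu$ has no cover.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mu=\nu\cup\{(r,c)\}$. The condition $\rho_{r+c-1}\subseteq\mu$ says that $\nu$ contains every box $(i,j)\ne(r,c)$ with $i+j\le r+c$. This gives (a), and (b) follows. If the condition holds, the minimum of $i+j$ on $E(\mu)$ is attained at both $(r+1,c)$ and $(r,c+1)$. This gives (c).
\end{proof}

\section{The conjectures of Ballantine and Orellana}\label{sec:types}

\subsection{Partitions of type 1 and type 2}

We first restate (C1) and (C2) in terms of staircases.

\begin{lemma}\label{translate}
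Let $\mu/\nu=\{(r,c)\}$ and $k=r+c-1$. The pair $(\nu,\mu)$ satisfies {\upshape(C1)} and {\upshape(C2)}, without conjugation, if and only if $\rho_k\subseteq\mu$ and either $r=1$ or $\nu_{r-1}\ge k-1$.
\end{lemma}

\begin{proof}
Assume (C1) and (C2). Then $(r,c)=(s+1,i+1)$ and $k=s+i+1$. For $j\ge s+2$ the condition on $\varphi$ gives $\mu_j\ge k+1-j$, and for $j=s+1$ this holds with equality. For $j\le s$ we have $\nu_j\ge i+s=k-1$. If $s\ge1$, then also $\nu_1\ge k$, because $\psi\ne\emptyset$. Hence $\rho_k\subseteq\mu$, and $\nu_{r-1}\ge k-1$ when $r>1$.

For the converse put $s=r-1$ and $i=c-1$. Let $\varphi$ consist of the first $i$ columns of $\nu$, and let $\psi=(\nu_j-i-s)_{1\le j\le s}$, which is a partition by hypothesis. Since $\nu_{s+1}=i$, we have $\varphi_1=i$, $\nu=\varphi+(s^s)+\psi$ and $\mu=\varphi+(s^s,1)+\psi$. The inclusion $\rho_k\subseteq\mu$ shows that $\varphi$ contains $(i^{s+1},i,\ldots,1)$, and that $\psi_1\ge1$ when $s\ge1$.
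\end{proof}

Call a pair $(\nu,\mu)$ \emph{predicted} if it, or the pair $(\nu',\mu')$, satisfies (C1) and (C2).

\begin{theorem}\label{verdict}
Let $\mu/\nu=\{(r,c)\}$.
\begin{enumerate}
\item[\upshape(a)] If $(\nu,\mu)$ is predicted, then $\mu$ is the unique cover of $\nu$. Thus the conjecture holds for all partitions of type 1 or 2 and for their conjugates.
\item[\upshape(b)] If $\mu$ covers $\nu$ and $\min\{r,c\}\le3$, then $(\nu,\mu)$ is predicted.
\item[\upshape(c)] If $r,c\ge4$ and $\mu=\rho_{r+c-1}$, then $\mu$ covers $\nu$, but neither $\nu$ nor $\nu'$ is of type 1 or 2.
\end{enumerate}
Consequently the conjecture is true for $|\mu|\le27$, and it has exactly one counterexample with $|\mu|=28$.
\end{theorem}

\begin{proof}
Put $k=r+c-1$. Since $\rho_k$ is self-conjugate, (a) follows from Lemma \ref{translate}, Theorem A and Corollary \ref{unique}(b).

In (b) we may assume $r\le3$, by conjugation. Theorem A gives $\rho_k\subseteq\mu$. If $r>1$, then $\nu_{r-1}=\mu_{r-1}\ge k+2-r\ge k-1$. So Lemma \ref{translate} applies.

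In (c), $\mu$ covers $\nu$ by Theorem A. We have $\nu_{r-1}=c+1<k-1$ and $\nu'_{c-1}=r+1<k-1$, so $(\nu,\mu)$ is not predicted, by Lemma \ref{translate}. If $\nu$ or $\nu'$ were of type 1 or 2, then (C2) would define a predicted pair $(\nu,\tilde\mu)$, and (a) would force $\tilde\mu=\mu$. This is a contradiction.

By (a), (b) and Theorem A, every counterexample has $r,c\ge4$ and $\mu\supseteq\rho_k\supseteq\rho_7$. Hence $|\mu|\ge28$, with equality only for $\mu=\rho_7$ and $r=c=4$. This pair is a counterexample by (c).
\end{proof}

\begin{figure}[ht]
\centering
\ytableausetup{smalltableaux}
\ydiagram{7,6,5,3,3,2,1}*[*(red)]{0,0,0,3+1}
\caption{The smallest counterexample. The white boxes form $\nu=(7,6,5,3,3,2,1)$, and adding the red box gives $\mu=\rho_7$.}
\label{fig}
\end{figure}

\begin{remark}
The partition $\nu$ in Figure \ref{fig} is self-conjugate, and a corollary in \cite[Section 5]{BO} asserts that self-conjugate partitions have no cover. That corollary is incorrect. The self-conjugate partition $(3,1,1)$ is of type 2 with $i=s=1$, and it is covered by $(3,2,1)$, both by Theorem A and by \cite[Section 4]{BO}. There are also counterexamples to the conjecture that are not self-conjugate, such as $\nu=(8,6,5,3,3,2,1)$ with the added box $(4,4)$.
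\end{remark}

\subsection{The number of covers}

\begin{proposition}\label{count}
For $m\ge1$, exactly $\frac12\binom{2m}{m}$ of the $\binom{2m}{m}$ partitions $\nu\subseteq(m^m)$ have a cover. Among these, the proportion for which $\nu$ or $\nu'$ is of type 1 or 2 is $O((\log m)^2/m)$ as $m\to\infty$.
\end{proposition}

\begin{proof}
Give the box $(i,j)$ the upper left vertex $(i-1,j-1)$. Encode $\nu$ by its boundary path from $(m,0)$ to $(0,m)$, which has $m$ up steps and $m$ right steps. Call the sum of the coordinates of a vertex its \emph{level}. Every vertex of the path is the upper left vertex of a box in $E(\nu)$, and every minimal element of $E(\nu)$ arises in this way. By Corollary \ref{unique}(a), $\nu$ has a cover exactly when the path attains its lowest level only once.

Both endpoints have level $m$, so such a unique minimum occurs after $t$ steps, with $1\le t\le2m-1$. Fix $t$. As in the classical cycle lemma, move the first $t$ steps to the end. This is a bijection onto the paths whose interior vertices all have level greater than $m$. These are counted by the Catalan number $C_{m-1}$. The total is therefore $(2m-1)C_{m-1}=\frac12\binom{2m}m$.

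Let $m\ge2$ and $L=\lceil3\log_2m\rceil$. The number of paths containing $L$ consecutive right steps is at most $2m\cdot2^{2m-L}\le2\cdot4^m/m^2$. This is $O(C_{m-1})$, since $C_{m-1}$ has order $4^m/m^{3/2}$.

Now let $\nu$ be as in (C1), and suppose that its path has no such run. The lowest level is attained at the vertex $(s,i)$. This vertex is followed immediately by at least $s$ right steps, so $s<L$. The rest of the path has exactly $s$ up steps, and hence at most $s+(s+1)(L-1)<L^2$ steps. Thus $t>2m-L^2$, which leaves at most $L^2C_{m-1}$ partitions. Allowing conjugates at most doubles the count. Dividing by $(2m-1)C_{m-1}$ gives the stated bound.
\end{proof}

\subsection{Lex-minimality}

In this subsection complements are taken in $(m^m)$ with $m\ge\nu_1+\ell(\nu)$. Each $\lambda\in\supp(s_{\nu'}s_{\nu^c})$ can be written as $(\eta^c+\gamma,\sigma)$, where $\eta^c$, $\gamma$ and $\sigma$ are the parts of $\lambda$ inside, to the right of, and below the square. Here $\eta\subseteq\nu$, $\ell(\gamma)\le\nu_1$ and $\sigma_1\le\ell(\nu)$. For any $\eta,\gamma,\sigma$ with these three properties, the three pieces of $\lambda/\nu^c$ share no row or column. As shown in \cite[Section 1.3]{BO}, this gives
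\begin{equation}\label{stable}
c^{\lambda}_{\nu'\nu^c}=\langle s_\gamma s_\sigma s_{\nu/\eta},s_{\nu'}\rangle=\sum_{\zeta\subseteq\nu\cap\nu'}c^\nu_{\zeta\eta}\,\langle s_\gamma s_\sigma,s_{\nu'/\zeta}\rangle .
\end{equation}

For a skew shape $D$, let $\rows(D)$ be the partition formed by its row lengths. Every partition in $\supp(s_D)$ dominates $\rows(D)$, and $\rows(D)$ itself occurs \cite[Proposition 3.1]{McN}. Its coefficient is $1$. Indeed, the conjugate shape has only one semistandard tableau of content $\rows(D)'$, namely the one in which each column is filled with $1,2,\ldots$.

The following statement was conjectured in \cite[Section 3.3]{BO} for partitions of type 1. It holds for all partitions.

\begin{theorem}\label{lex}
Let $\nu$ be any partition and let $\eta_0=\rows(\nu/(\nu\cap\nu'))$. Then $\eta_0$ is the lexicographically smallest $\eta$ such that $(\eta^c+\gamma,\sigma)\in\supp(s_{\nu'}s_{\nu^c})$ for some $\gamma,\sigma$. Moreover, the coefficient of $s_{\eta_0^c+\eta_0'}$ in $s_{\nu'}s_{\nu^c}$ is $1$.
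\end{theorem}

\begin{proof}
Put $\kappa=\nu\cap\nu'$. If \eqref{stable} is nonzero, then $\eta\in\supp(s_{\nu/\zeta})$ for some $\zeta\subseteq\kappa$. So $\eta$ dominates $\rows(\nu/\zeta)$, and $\rows(\nu/\zeta)$ contains $\eta_0$. Hence $\eta\ge\eta_0$ in lexicographic order.

Since $c^\nu_{\kappa\eta_0}=1$, we have $\eta_0\subseteq\nu$ and $\ell(\eta_0')\le\nu_1$. So \eqref{stable} applies with $\eta=\eta_0$, $\gamma=\eta_0'$ and $\sigma=\emptyset$. A nonzero term must have $|\zeta|=|\nu|-|\eta_0|=|\kappa|$, and therefore $\zeta=\kappa$. As $\kappa$ is self-conjugate, the coefficient is
\[
c^\nu_{\kappa\eta_0}\,c^{\nu'}_{\kappa\eta_0'}=(c^\nu_{\kappa\eta_0})^2=1.\qedhere
\]
\end{proof}

\section{Final Remarks}\label{sec:final}

One may also ask when \eqref{square} is Schur-positive for an arbitrary pair $\nu\subset\mu$. Corollary \ref{nec} gives necessary conditions for every such pair, and Theorem \ref{main} gives the full answer when $\mu/\nu$ is a rectangle. We do not have a criterion for general $\mu/\nu$.

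The answer is not obtained by forming chains of the moves in Theorem \ref{main}. For example, take complements in $(m^m)$ with $m\ge5$. Proposition \ref{suff}, used with $(g,h)=(m-1,m-5)$ and then with $(g,h)=(m-5,m-1)$, gives
\[
s_{(2,1)}\,s_{(2,1)^c}\ \le_s\ s_{(3,1)}\,s_{(3,1)^c}\ \le_s\ s_{(3,1,1)}\,s_{(3,1,1)^c}.
\]
The partitions $\nu=(2,1)$ and $\mu=(3,1,1)$ are self-conjugate, so \eqref{square} is Schur-positive for this pair, although $(2,1)$ has no cover.

\begin{thebibliography}{PRV}

\bibitem[BO]{BO} C. Ballantine and R. Orellana, \emph{Schur-positivity in a square}, Electron. J. Combin. 21 (2014), no. 3, Paper 3.46. References are to the version arXiv:1310.2930.

\bibitem[Ku]{Ku} S. Kumar, \emph{Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture}, Invent. Math. 93 (1988), 117--130.

\bibitem[LPP]{LPP} T. Lam, A. Postnikov and P. Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. 129 (2007), 1611--1622; arXiv:math/0502446.

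\bibitem[LP]{LP} T. Lam and P. Pylyavskyy, \emph{Cell transfer and monomial positivity}, J. Algebraic Combin. 26 (2007), 209--224.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Mat]{Mat} O. Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications}, Compositio Math. 69 (1989), 37--60.

\bibitem[McN]{McN} P. R. W. McNamara, \emph{Necessary conditions for Schur-positivity}, J. Algebraic Combin. 28 (2008), 495--507; arXiv:0706.1800.

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. (2) 85 (1967), 383--429.

\bibitem[SS]{SS} N. G. Sharan and A. Straub, \emph{Partitions with Durfee triangles of fixed size}, arXiv:2507.19047 (2025).

\bibitem[Sp]{Sp} D. E. Speyer, \emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007 (2026).

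\end{thebibliography}
\end{document}
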